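\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of the sup-slope criterion]{An elementary proof of the sup-slope criterion for fully nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Song proved that a concave hessian type equation on a closed Riemannian manifold is solvable exactly when it has a sub-solution associated with its sup-slope. We give a short proof, in which all estimates up to second order come from two maximum principle computations and the Poincar\'e inequality. It needs no theory of $\cC$-subsolutions, no Alexandrov-Bakelman-Pucci estimate, no blow-up and no Liouville theorem. With one measure estimate added, the method also proves the hermitian version of the theorem.
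\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short and self-contained proof of the criterion of Guo and Song \cite{GS1} for solving concave fully nonlinear elliptic equations on closed manifolds.

These equations go back to the work of Caffarelli-Nirenberg-Spruck \cite{CNS} and Trudinger \cite{Tr} on the Dirichlet problem. Throughout, $\Gamma\subset\R^n$ is an open convex symmetric cone with vertex $0$ containing the positive cone $\Gamma_n$, and $f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)$ is a symmetric function such that
\begin{align}
& f_i=\partial f/\partial\lambda_i>0 \text{ for all } i, \text{ and } f \text{ is concave in }\Gamma, \label{f1}\\
& f>0 \text{ in }\Gamma, \text{ and } f=0\text{ on }\partial\Gamma, \label{f2}\\
& f(t\lambda)\to\infty \text{ as } t\to\infty, \text{ for each }\lambda\in\Gamma. \label{f3}
\end{align}
The hessian and hessian quotient operators are the main examples.

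On closed manifolds the theory was begun by Li \cite{Li} and developed by Urbas \cite{Ur}, Guan \cite{Gu1} and Sz\'ekelyhidi \cite{Sz}. Fix a closed connected Riemannian manifold $(M,g)$ of dimension $n$, a smooth symmetric $2$-tensor $\theta$, and $\psi\in C^\infty(M)$. Write $\theta_u=\theta+\nabla^2u$, and let $\lambda(\theta_u)$ be its eigenvalues with respect to $g$, in decreasing order. The set of admissible functions is
$$\cE=\{u\in C^\infty(M)~|~\lambda(\theta_u)\in\Gamma \text{ on } M\},$$
which we take to be non-empty. The problem is to find $u\in\cE$ and $c\in\R$ with
\begin{equation}\label{main}
F[u]=f(\lambda(\theta_u))=e^{\psi+c}.
\end{equation}

\begin{definition}[\cite{GS1}]
The sup-slope of equation \eqref{main} is
$$\sigma=\inf_{u\in\cE}\max_M e^{-\psi}F[u].$$
With $\mathbf e_1,\dots,\mathbf e_n$ the standard basis of $\R^n$, the sub-solution operator is
$$F_\infty[u]=\min_{1\le i\le n}\ \lim_{t\to\infty}f(\lambda(\theta_u)+t\mathbf e_i)\in(0,\infty],\qquad u\in\cE.$$
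\end{definition}

The limits are increasing, so $F_\infty[u]$ is lower semicontinuous and the minima below are attained. The following is the main result of \cite{GS1}.

\begin{theorem}[Guo-Song]\label{thm1}
Under the assumptions \eqref{f1}--\eqref{f3}, these four statements are equivalent.
\begin{enumerate}
\item Equation \eqref{main} has a solution $u\in\cE$ for some $c\in\R$.
\item Some $\underline u\in\cE$ is a sub-solution associated with $\sigma$, that is, $e^{-\psi}F_\infty[\underline u]>\sigma$ on $M$.
\item Some $u\in\cE$ satisfies $\max_M e^{-\psi}F[u]<\min_M e^{-\psi}F_\infty[u]$.
\item Some $\overline u,\underline u\in\cE$ satisfy $\max_M e^{-\psi}F[\overline u]<\min_M e^{-\psi}F_\infty[\underline u]$.
\end{enumerate}
Every solution has $e^c=\sigma$, and any two solutions differ by a constant.
\end{theorem}

The proof in \cite{GS1} shows that $\underline u$ remains a uniform $\cC$-subsolution along a continuity path, and then quotes the a priori estimates of \cite{Sz}. Most of the work lies in those estimates, which rest on
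\begin{itemize}
\item[(i)] a dichotomy for the linearized operator, drawn from the geometry of the level sets of $f$;
\item[(ii)] a $C^0$ estimate by the Alexandrov-Bakelman-Pucci (ABP) method;
\item[(iii)] a second order estimate, quadratic in the gradient, with cases according to (i);
\item[(iv)] a blow-up argument and a Liouville theorem extending that of \cite{DK}.
\end{itemize}
Direct gradient estimates are also known in the Riemannian case. Urbas \cite{Ur} proved one under an extra structure condition, which Yuan \cite{Yu} verified by his theory of partial uniform ellipticity. Guan \cite{Gu2} obtained a bound linear in the oscillation, using a classical subsolution and a dichotomy, and Sui-Sun \cite{SS} have an interior estimate. Putting a direct estimate in place of (iv) gives the shortest proof of Theorem \ref{thm1} that we can assemble from the literature.

Our proof dispenses with (i), (ii) and (iv). Let $L$ be the linearized operator at a solution $u$, and put $\cF=\sum f_i$ and $S=\sum f_i\lambda_i^2$. There are three steps.
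\begin{itemize}
\item The tangent plane inequality for $f$, tested on one vector, gives
$$L(\underline u-u)\ge R^{-1}\cF-Rf_1$$
for a constant $R$. This holds at every point, and it is our only use of $\underline u$.
\item The bound $S\ge\cF\lambda_n^2/n$, at the maximum of $|\nabla u|^2+2Bu$, bounds $|\nabla u|$ linearly in $\max|u|$. The $C^0$ estimate then follows from the Poincar\'e inequality. This step needs neither a sub-solution nor a further property of $f$.
\item The bound $S\ge f_1\lambda_1^2$ absorbs the error $Rf_1$, so that the second order estimate comes down to a single inequality.
\end{itemize}

Several ingredients are borrowed. The continuity path, the bound on its constants and the identification of $e^c$ are from \cite{GS1}. The first step is a linear form of the dichotomies of \cite{Gu1,Gu2,Sz}, and vectors with one large entry already appear in the barriers of \cite{CNS,Tr}. Producing a negative eigenvalue at the maximum of a gradient test function is classical \cite{CW,Ur}, and so is interpolation between a gradient bound and an integral bound. The second order test function and the use of concavity on the third order terms follow \cite{CW,Ur,Gu1}. What we contribute is the shorter route.

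There is a complex analogue. Let $(X,\omega)$ be a closed connected hermitian manifold of complex dimension $n$, let $\theta$ be a smooth real $(1,1)$-form, and let $\psi\in C^\infty(X)$. Put $\theta_u=\theta+\ddbar u$, and define $\cE$, $F$, $F_\infty$ and $\sigma$ from the eigenvalues of $\theta_u$ with respect to $\omega$.

\begin{theorem}[Guo-Song]\label{thm2}
Theorem \ref{thm1} also holds on $(X,\omega)$.
\end{theorem}

Here the Liouville theorem has recently been avoided by Chu-Liu \cite{CL} and Huang-Zhang-Zhang \cite{HZZ} for $k$-hessian equations on K\"ahler manifolds, and by Guo-Song \cite{GS2} in general. The argument of \cite{GS2} quotes a $C^0$ estimate and the second order estimate of \cite{Sz}, proves stability by solving an auxiliary Monge-Amp\`ere equation, and then proves a gradient estimate. In Section \ref{herm}, our first step and one ABP lemma give both the $C^0$ estimate and stability. We prove the second order estimate in full, and the gradient is then bounded by interpolation, as in \cite{CL}.

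Besides linear elliptic theory, the proof of Theorem \ref{thm1} quotes two standard facts.

\smallskip
\noindent{\bf (A)} (\cite{CNS,Ge}; see also \cite[Section 4]{Sz}.) The function $W\mapsto f(\lambda(W))$ is smooth and concave on the convex set of symmetric, or hermitian, matrices with eigenvalues in $\Gamma$. At $W={\rm diag}(\lambda)$, its first and second derivatives in the direction $V$ are
$$\sum_i f_iV_{ii}\qquad\text{and}\qquad \sum_{i,j}f_{ij}V_{ii}V_{jj}+\sum_{i\ne j}\frac{f_i-f_j}{\lambda_i-\lambda_j}|V_{ij}|^2 .$$
The quotients, read as limits when $\lambda_i=\lambda_j$, are non-positive.

\smallskip
\noindent{\bf (B)} (Evans-Krylov and Schauder estimates \cite[Chapters 6 and 17]{GT}; see \cite{TWWY} for the hermitian case.) Suppose a family of functions $u\in\cE$ is bounded in $C^0$, the vectors $\lambda(\theta_u)$ stay in a compact subset of $\Gamma$, and $F[u]$ is bounded in every $C^k$. Then the family is bounded in every $C^k$.

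\section{The continuity method}\label{cont}

In this section we reduce the implication $(4)\Rightarrow(1)$ to one estimate.

Given $u\in\cE$ and a point of $M$, we always compute in an orthonormal frame in which $\theta_u={\rm diag}(\lambda_1,\dots,\lambda_n)$ with $\lambda_1\ge\dots\ge\lambda_n$. The linearization of $F$ at $u$ is then $Lv=\sum f_iv_{ii}$, where $f_i=f_i(\lambda)$. Since $f$ is increasing, any $u,v\in\cE$ satisfy
\begin{equation}\label{comp}
F[u]\le F[v]\quad\text{at a maximum point of } u-v .
\end{equation}

Assume (4) and set $H=e^\psi\max_M e^{-\psi}F[\overline u]$, so that $F[\overline u]\le H<F_\infty[\underline u]$. After replacing $\theta$ by $\theta_{\underline u}$ and each $u$ by $u-\underline u$, we have
\begin{equation}\label{sub}
0\in\cE,\qquad H<F_\infty[0].
\end{equation}
Let $\cT$ be the set of $t\in[0,1]$ for which there are $u\in\cE$ and $c_t\in\R$ with
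\begin{equation}\label{path}
F[u]=h_t=e^{c_t}F[\overline u]^{1-t}H^t,\qquad \int_Mu=0 .
\end{equation}
A solution at $t=1$ solves \eqref{main}.

\begin{lemma}\label{open}
The set $\cT$ contains $0$ and is open in $[0,1]$.
\end{lemma}

\begin{proof}
At $t=0$, take $\overline u$ minus its mean. At any solution, the linearization of \eqref{path} is the map $(v,b)\mapsto Lv-bh_t$ from $\{v\in C^{2,\alpha}~|~\int v=0\}\times\R$ to $C^\alpha$. It has index zero, because $L:C^{2,\alpha}\to C^\alpha$ does. If $Lv=bh_t$, then evaluating at the extrema of $v$ gives $b=0$, and the strong maximum principle gives $v=0$. So the map is invertible, and the implicit function theorem and elliptic regularity apply.
\end{proof}

\begin{lemma}\label{ct}
For $t\in\cT$ we have $\min_M (F[\overline u]/H)\le e^{c_t}\le1$ and $h_t\le H$.
\end{lemma}

\begin{proof}
We have $e^{c_t}F[\overline u]\le F[u]\le e^{c_t}H$. Apply \eqref{comp} to $u-\overline u$ and to $\overline u-u$.
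\end{proof}

Thus $\log h_t$ is bounded in every $C^k$, uniformly in $t\in\cT$. The estimate we need is the following. It is proved in Section \ref{proof}.

\begin{proposition}\label{est}
Assume \eqref{sub} and let $\Lambda>0$. There is a constant $C$ such that $|u|+|\lambda(\theta_u)|\le C$ for all $u\in\cE$ with
\begin{equation}\label{class}
F[u]=h\le H,\qquad \|h\|_{C^2}\le\Lambda,\qquad\int_Mu=0 .
\end{equation}
\end{proposition}

\section{Sub-solutions and the linearized operator}\label{lin}

From now on $C\ge1$, and the constants implied by $O(\cdot)$, depend only on $(M,g)$, $\theta$, $f$, $H$ and $\Lambda$. We write $\one=(1,\dots,1)$ and
$$\cF=\sum_i f_i,\qquad S=\sum_i f_i\lambda_i^2 .$$
The next two statements come from the tangent plane inequality
\begin{equation}\label{tan}
f(\nu)-f(\lambda)\le\sum_i f_i(\lambda)(\nu_i-\lambda_i),\qquad \lambda,\nu\in\Gamma .
\end{equation}
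The first collects well-known facts.

\begin{lemma}\label{basic}
Let $u\in\cE$ satisfy $F[u]\le H$. Then
$$f_1\le\dots\le f_n,\qquad \sum_i f_i\lambda_i>0,\qquad\sum_i\lambda_i>0,\qquad \cF\ge C^{-1}.$$
In particular $Lu\ge-C\cF$, $\Delta u\ge-C$, $\lambda_1>0$ and $|\lambda_i|\le n\lambda_1$.
\end{lemma}

\begin{proof}
Taking for $\nu$ a transposition of $\lambda$ gives $(f_i-f_j)(\lambda_i-\lambda_j)\le0$, and $f_i=f_j$ by symmetry if $\lambda_i=\lambda_j$. Replacing $\nu$ by $t\nu$ and letting $t\to\infty$ gives $\sum f_i(\lambda)\nu_i\ge0$ for all $\lambda,\nu\in\Gamma$. This inequality is strict because $\Gamma$ is open. Applied to the pairs $(\lambda,\lambda)$ and $(\one,\lambda)$, it gives the second and third claims. Finally, by \eqref{f3} there is $T$ with $f(T\one)\ge1+\max H$, and $\nu=T\one$ gives $1\le T\cF$.
\end{proof}

\begin{proposition}\label{key}
Assume \eqref{sub}. There is $R\ge1$ such that every $u\in\cE$ with $F[u]\le H$ satisfies
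\begin{equation}\label{keyineq}
-Lu\ge R^{-1}\cF-Rf_1\quad\text{on } M.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mu=\lambda(\theta)$ and $\nu_R=\mu-R^{-1}\one+R\mathbf e_1$. The sets
$$\{x\in M~|~\nu_R(x)\in\Gamma,\ f(\nu_R(x))>H(x)\}$$
are open and increase with $R$. They cover $M$ by \eqref{sub}, so one of them equals $M$. For this $R$, inequality \eqref{tan} gives
$$0\le f(\nu_R)-f(\lambda)\le\sum_i f_i(\mu_i-\lambda_i)-R^{-1}\cF+Rf_1 .$$
In any orthonormal frame, $\sum_{i\le k}\theta_{ii}\le\sum_{i\le k}\mu_i$, with equality for $k=n$. Since $f_1\le\dots\le f_n$, summation by parts yields $\sum f_i\mu_i\le\sum f_i\theta_{ii}$. It remains to note that $\sum f_i(\theta_{ii}-\lambda_i)=-Lu$.
\end{proof}

We also record the last assertion of Theorem \ref{thm1}.

\begin{lemma}\label{uniq}
If $u\in\cE$ solves \eqref{main}, then $e^c=\sigma$, and any other solution differs from $u$ by a constant.
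\end{lemma}

\begin{proof}
By \eqref{comp}, $e^c\le\max_M e^{-\psi}F[v]$ for all $v\in\cE$, with equality for $v=u$. Hence $e^c=\sigma$. If $v$ is another solution, then concavity gives $L(v-u)\ge F[v]-F[u]=0$, and the strong maximum principle applies.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{proof}

Let $u\in\cE$ satisfy \eqref{class}. In this section, subscripts on functions and tensors on $M$ denote components and covariant derivatives. We freely use $1\le C\cF$.

Differentiating the equation gives $\sum_if_iu_{iik}=O(\cF)$. Moreover $u_{kii}=u_{iik}+O(|\nabla u|)$ and $2u_{ii}^2\ge\lambda_i^2-C$. Therefore
\begin{equation}\label{boch}
L|\nabla u|^2=2\sum_{i,k}f_i\,(u_{ki}^2+u_ku_{kii})\ge S-C(1+|\nabla u|^2)\cF .
\end{equation}

\begin{lemma}\label{c1}
$|u|+|\nabla u|\le C$.
\end{lemma}

\begin{proof}
Put $m=\max|u|$, $G=\max|\nabla u|$ and $B=B_0(1+G)$, where $B_0$ is a large constant. Let $p$ be a maximum point of
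$$P=|\nabla u|^2+2Bu .$$
At $p$ we have $\sum_k u_{ik}u_k=-Bu_i$. If $\nabla u(p)\ne0$, then $-B$ is an eigenvalue of $\nabla^2u$, and so $\lambda_n\le C-B\le-B/2$. Since $f_n\ge\cF/n$, this gives $S\ge B^2\cF/(4n)$. By \eqref{boch} and $Lu\ge-C\cF$,
$$0\ge LP\ge\Big(\frac{B^2}{4n}-C(1+G^2)-CB\Big)\cF ,$$
which is false once $B_0$ is fixed large enough. Hence $\nabla u(p)=0$. Now $P\le P(p)$ gives $G^2\le4B_0(1+G)m$, so that
$$G\le C(1+m).$$

If $m\ge1$, it follows that $|u|\ge m/2$ on a ball of radius $C^{-1}$, and so $m^2\le C\int_Mu^2$. On the other hand, $u+m\ge0$ and $-\Delta u\le C$, so the Poincar\'e inequality gives
\begin{equation}\label{poin}
C^{-1}\int_Mu^2\le\int_M|\nabla u|^2=\int_M(u+m)(-\Delta u)\le Cm .
\end{equation}
Thus $m\le C$, and then $G\le C$.
\end{proof}

\begin{lemma}\label{c2}
$\lambda_1\le C$.
\end{lemma}

\begin{proof}
Let $0<a\le1\le A$ be constants to be chosen. Until they are chosen, $C$ does not depend on them. By Lemma \ref{c1}, it suffices to bound $\lambda_1$ at a maximum point $p$ of
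$$\log\lambda_1+a|\nabla u|^2-Au ,$$
and we may assume $\lambda_1(p)\ge1$. Extend the frame at $p$ by parallel transport along radial geodesics, and put $w=\theta_u$ and $q=\log w_{11}$. Then $q\le\log\lambda_1$ near $p$, with equality at $p$. So the smooth function $Q=q+a|\nabla u|^2-Au$ has a local maximum at $p$. There, $\nabla Q=0$ gives
\begin{equation}\label{dq}
|\nabla q|\le C(a\lambda_1+A),
\end{equation}
and the Ricci identities give $w_{1i1}=w_{11i}+O(1)$ and $w_{11ii}=w_{ii11}+O(\lambda_1)$.

Let $I=\{i~|~f_i\lambda_1^2>16S\}$. Since $S\ge f_1\lambda_1^2$ and $S\ge f_i\lambda_i^2$, each $i\in I$ has $f_1<f_i/16$ and $|\lambda_i|<\lambda_1/4$. Differentiate the equation twice in the first direction. By (A),
$$\sum_if_iw_{ii11}\ge h_{11}+2\sum_{i\in I}\frac{f_i-f_1}{\lambda_1-\lambda_i}\,w_{1i1}^2\ge-C+\frac3{2\lambda_1}\sum_{i\in I}f_iw_{1i1}^2 .$$
As $\frac32w_{1i1}^2\ge w_{11i}^2-C=\lambda_1^2q_i^2-C$, we obtain
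$$Lq=\frac1{\lambda_1}\sum_if_iw_{11ii}-\sum_if_iq_i^2\ge-C\cF-\sum_{i\notin I}f_iq_i^2\ge-C\cF-\frac{16S}{\lambda_1^2}|\nabla q|^2 .$$
Combine this with \eqref{dq}, \eqref{boch} and \eqref{keyineq}, using $f_1\le S/\lambda_1^2$ in the last of these. The result is
$$0\ge LQ\ge\Big(\frac AR-C\Big)\cF+\Big(a-Ca^2-\frac{CA^2}{\lambda_1^2}\Big)S .$$
Take $A=CR$ and $a=1/(2C)$. Since $S>0$, we conclude that $\lambda_1(p)\le2CA$.
\end{proof}

Since $|\lambda_i|\le n\lambda_1$, the two lemmas prove Proposition \ref{est}.

\begin{proof}[Proof of Theorem \ref{thm1}]
Assume (4). By Lemma \ref{ct} and Proposition \ref{est}, the solutions of \eqref{path} have $u$ and $\lambda(\theta_u)$ uniformly bounded, and $f(\lambda(\theta_u))$ bounded away from zero. By \eqref{f2}, $\lambda(\theta_u)$ stays in a compact subset of $\Gamma$. So $\cT$ is closed by (B), and $\cT=[0,1]$ by Lemma \ref{open}. This proves $(4)\Rightarrow(1)$.

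A solution $u$ satisfies $e^{-\psi}F_\infty[u]>e^{-\psi}F[u]=e^c$ everywhere, because $f_i>0$. Hence $(1)\Rightarrow(3)$. The implications $(3)\Rightarrow(2)\Rightarrow(4)$ follow from the definition of $\sigma$, as the minima are attained. Lemma \ref{uniq} gives the remaining assertions.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{herm}

Let $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$, $\Delta u=g^{i\bar j}u_{i\bar j}$ and $|\nabla u|^2=g^{i\bar j}u_iu_{\bar j}$. By Gauduchon's theorem \cite{Ga}, there is a smooth positive measure on $X$ for which $\int_X\Delta v=0$ for all $v$. All integrals refer to this measure. Taking $v=u^2$ shows that \eqref{poin} still holds. Sections \ref{cont} and \ref{lin} and the final argument of Section \ref{proof} are unchanged, with $Lv=\sum f_iv_{i\bar i}$. So only Proposition \ref{est} needs a new proof.

The proof of Lemma \ref{c1} does not carry over, since it produces an eigenvalue of the real hessian. We use instead the ABP argument of B\l ocki \cite{Bl} and Sz\'ekelyhidi \cite{Sz}.

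\begin{lemma}\label{abp}
Let $b\ge1$. Suppose $\varphi\in C^\infty(X)$ satisfies $\Delta\varphi\le b$ wherever $\ddbar\varphi\ge-\omega/b$. Then $-\min_X\varphi\le C_b(1+\|\varphi\|_{L^1})$, where $C_b$ depends only on $b$ and $(X,\omega)$.
\end{lemma}

\begin{proof}
From a fixed finite atlas, take a coordinate ball $\{|z|\le1\}$ centered at a minimum point of $\varphi$. Fix $\ve\in(0,1)$ with $\ve\ddbar|z|^2\le\omega/b$, and put $\phi=\varphi+\ve|z|^2$. For $\xi\in\R^{2n}$ with $|\xi|<\ve$, the minimum of $\phi-\xi\cdot z$ over the ball is attained at an interior point. That point lies in
$$E=\{D^2\phi\ge0,\ \varphi\le\min\varphi+1\}.$$
So $D\phi(E)$ contains a ball of radius $\ve$. On $E$ the hypothesis applies and bounds $\Delta\phi$ from above, hence $0\le D^2\phi\le C_b$. The area formula now gives $|E|\ge C_b^{-1}$. The lemma follows by integrating $|\varphi|\ge-\min\varphi-1$ over $E$.
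\end{proof}

The next lemma is known. It is derived in \cite[Section 2]{GS2}, following Cheng and Xu, from an auxiliary Monge-Amp\`ere equation. The idea of applying the ABP method to a combination of two solutions appears in \cite{SS}, for operators with $\prod f_i$ bounded below.

\begin{lemma}\label{cpt}
The functions $u\in\cE$ satisfying \eqref{class} form a precompact subset of $C^0(X)$.
\end{lemma}

\begin{proof}
Let $u,v$ be two such functions, let $N\ge0$, and put $\varphi=u+N(u-v)$. By concavity, $L(u-v)\le F[u]-F[v]$. Since $\cF\ge C^{-1}$, inequality \eqref{keyineq} shows that there is a fixed $\delta>0$ such that
$$L\varphi+\frac{\cF}{2R}\le Rf_1\qquad\text{provided } N\|F[u]-F[v]\|_{C^0}\le\delta .$$
Wherever $\ddbar\varphi\ge-\omega/(2R)$, the left side is $\sum f_i(\varphi_{i\bar i}+\frac1{2R})\ge f_1\Delta\varphi$, and so $\Delta\varphi\le R$. Thus, under this proviso, Lemma \ref{abp} applies to $\varphi$ with $b=2R$.

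For $N=0$ this says that the lemma applies to $u$. It also applies to $-u$, since $\Delta u\ge-C$. With \eqref{poin}, we find that $m=\max|u|$ satisfies $m\le C(1+\|u\|_{L^1})\le C(1+\sqrt m)$. So $u$ is bounded in $C^0$ and in $W^{1,2}$. For $N>0$, under the same proviso, we then get
$$v-u=\frac{u-\varphi}{N}\le\frac CN+C\|u-v\|_{L^1}.$$
By the Rellich and Arzel\`a-Ascoli theorems, any sequence $u_j$ has a subsequence along which $u_j$ converges in $L^1$ and $F[u_j]$ converges uniformly. Along it, $\limsup_{j,k\to\infty}\|u_j-u_k\|_{C^0}\le C/N$ for every $N$.
\end{proof}

The following estimate is due to Hou-Ma-Wu \cite{HMW} and Sz\'ekelyhidi \cite{Sz}. We prove it in the same way as Lemma \ref{c2}. A choice of coordinates in the spirit of Guan-Li \cite{GL} keeps the torsion out of the third order terms.

\begin{lemma}\label{hmw}
If $u\in\cE$ satisfies \eqref{class}, then $\lambda_1\le CK$, where $K=1+\max_X|\nabla u|^2$.
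\end{lemma}

\begin{proof}
Let $a,\ve\in(0,\frac12]$ and $A\ge1+2\max|u|$ be constants to be chosen. Until they are chosen, $C$ does not depend on them. By Lemma \ref{cpt}, it suffices to prove the bound at a maximum point $p$ of
$$\log\lambda_1+\frac aK|\nabla u|^2+(A-u)^2 ,$$
and we may assume $\lambda_1(p)\ge1/\ve$. Put $w=\theta_u$, and choose holomorphic coordinates centered at $p$ such that, at $p$,
$$g_{i\bar j}=\delta_{ij},\qquad w_{i\bar j}=\lambda_i\delta_{ij},\qquad\partial_1g_{i\bar j}=0\qquad\text{for all } i,j .$$
A linear change achieves the first two conditions. For the third, substitute $z^j+\frac12\sum b^j_{ik}z^iz^k$ for $z^j$, where $b^j_{i1}=b^j_{1i}=-\partial_1g_{i\bar j}(p)$ and the other coefficients vanish. These changes are uniformly bounded. Additional subscripts now denote partial derivatives. With $q=\log w_{1\bar1}$, the function
$$Q=q-\log g_{1\bar1}+\frac aK|\nabla u|^2+(A-u)^2$$
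has a local maximum at $p$, where we compute from now on.

The equation reads $f(\lambda(W))=h$ with $W=g^{-1/2}wg^{-1/2}$. By the choice of coordinates,
$$\partial_kW_{ii}=w_{i\bar ik}+O(|\lambda_i|),\qquad\partial_1W=\partial_1w,\qquad\partial_1\partial_{\bar1}W=\partial_1\partial_{\bar1}w+O(\lambda_1).$$
Put $D_i=\lambda_i^2+\sum_k|u_{ki}|^2$ and $D=\sum f_iD_i\ge S$. Then
\begin{align*}
(|\nabla u|^2)_i&=O(\sqrt{KD_i}+K),\\
(|\nabla u|^2)_{i\bar i}&=D_i+2\,{\rm Re}\sum_ku_{i\bar ik}u_{\bar k}+O(\sqrt{KD_i}+K).
\end{align*}
Differentiating the equation once gives $\sum_if_iu_{i\bar ik}=O(\cF+\sum f_i|\lambda_i|)$. The Cauchy-Schwarz inequality and $Q_i=0$ therefore yield
\begin{equation}\label{hb}
L|\nabla u|^2\ge\frac D2-CK\cF,\qquad |q_i|^2\le C\Big(1+\frac{a^2D_i}K+A^2|u_i|^2\Big).
\end{equation}

Let $I=\{i~|~\ve^2f_i\lambda_1^2>S\}$. Each $i\in I$ has $f_1<\ve^2f_i$ and $|\lambda_i|<\ve\lambda_1$, so that $(f_i-f_1)/(\lambda_1-\lambda_i)\ge(1-\ve)f_i/\lambda_1$. Apply $\partial_1\partial_{\bar1}$ to the equation. By (A),
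$$\sum_if_iw_{i\bar i1\bar1}\ge-C\lambda_1\cF+\frac{1-\ve}{\lambda_1}\sum_{i\in I}f_i|w_{i\bar11}|^2 .$$
Partial derivatives commute, so $w_{1\bar1i\bar i}=w_{i\bar i1\bar1}+O(1)$ and $w_{i\bar11}=\lambda_1q_i+O(1)$. In particular $|w_{i\bar11}|^2\ge(1-\ve)\lambda_1^2|q_i|^2-C/\ve$. Using $\lambda_1\ge1/\ve$, and then \eqref{hb} and the definition of $I$, we get
\begin{align*}
Lq&\ge-C\cF-2\ve\sum_{i\in I}f_i|q_i|^2-\sum_{i\notin I}f_i|q_i|^2\\
&\ge-C\cF-\frac{Ca^2D}K-C\ve A^2\sum_if_i|u_i|^2-\frac{CA^2KD}{\ve^2\lambda_1^2}.
\end{align*}
Next, $A\le2(A-u)\le3A$ and $f_1\le D/\lambda_1^2$, so \eqref{keyineq} gives
$$L(A-u)^2\ge\frac AR\,\cF-\frac{3ARD}{\lambda_1^2}+2\sum_if_i|u_i|^2 .$$
Since $L\log g_{1\bar1}=O(\cF)$, these inequalities and \eqref{hb} add up to
$$0\ge LQ\ge\Big(\frac AR-C\Big)\cF+(2-C\ve A^2)\sum_if_i|u_i|^2+\Big(\frac a2-Ca^2-\frac{CA^2K^2}{\ve^2\lambda_1^2}\Big)\frac DK .$$
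Fix $A\ge CR$, then $\ve\le1/(CA^2)$ and $a=1/(4C)$. We conclude that $\lambda_1(p)\le4CAK/\ve$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemmas \ref{cpt} and \ref{hmw}, Proposition \ref{est} follows once $K$ is bounded. The rescaled interior $W^{2,p}$ estimate \cite[Theorem 9.11]{GT} and the Sobolev embedding give $\|\nabla\varphi\|_{C^0}\le C(r^{-1}\|\varphi\|_{C^0}+r\|\Delta\varphi\|_{C^0})$ for all smooth $\varphi$ and $0<r\le1$. Optimizing in $r$, we have
$$\|\nabla\varphi\|_{C^0}^2\le C\|\varphi\|_{C^0}\big(\|\varphi\|_{C^0}+\|\Delta\varphi\|_{C^0}\big).$$
Suppose that $u_j\in\cE$ satisfy \eqref{class} and that the corresponding $K_j$ tend to infinity. By Lemma \ref{cpt}, we may assume that $u_j$ converges uniformly. By Lemma \ref{hmw}, $|\Delta u_j|\le CK_j$. Taking $\varphi=u_j-u_k$, we obtain
$$K_j\le2K_k+C\|u_j-u_k\|_{C^0}(K_j+K_k).$$
Fix $k$ so large that $C\|u_j-u_k\|_{C^0}\le\frac12$ for all $j\ge k$. Then $K_j\le5K_k$ for all $j\ge k$, a contradiction. This proves Proposition \ref{est} on $X$, and with it the theorem.
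\end{proof}

\end{document}
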